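\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\RRT}{\mathsf{RRT}}
\newcommand{\GP}{\mathsf{GP}}
\newcommand{\BS}{\mathsf{B}\Sigma^0_2}
\newcommand{\Cross}{\mathrm{Cross}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\CC}{\mathbf{C}}

\title{Given compactness, thin sets are as hard as free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

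\begin{document}

\begin{abstract}
Kjos-Hanssen and Liu built weak subsets of random sets by playing short computably enumerable lists against $\Pi^0_1$ classes of crossed partitions. Similar devices appear in our proof of an implication in reverse mathematics.

We show that for every $n$, the thin set theorem for $n$-tuples is equivalent over $\WKL$ to the free set theorem for $n$-tuples. This answers, over $\WKL$, a question left open by Cholak, Giusto, Hirst and Jockusch. Over $\RCA$ the question remains open.

It follows that over $\WKL$ the thin set, free set and rainbow Ramsey theorems form a single chain. The same proof derives the grouping principle in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Reverse mathematics compares theorems by asking which of them imply which over a weak base theory. The usual base theory is $\RCA$, which corresponds to computable mathematics. The system $\WKL$ adds compactness, in the form of the statement that every infinite binary tree has a path \cite{Simpson}. The consequences of Ramsey's theorem are hard to compare, and many of them stay distinct even over $\WKL$; see for instance \cite{Towsner}.

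Friedman's thin set and free set theorems are two such consequences. Both start from a function that sends $n$-element sets of integers to integers. A thin set has to avoid one value of the function, and any value will do. A free set has to avoid infinitely many values, and these must be its own elements. Cholak, Giusto, Hirst and Jockusch \cite{CGHJ} proved that the free set theorem $\FS^n$ implies the thin set theorem $\TS^n$, and left the converse open.

The two principles have since been studied side by side, with matching results. Wang \cite{Wang} showed that neither implies $\ACA$. Liu and Patey \cite{LiuPatey} showed that neither implies the Erd\H{o}s--Moser theorem. Carlucci and Gjetaj \cite{CG} study both on barriers. Yet, as far as we know, no implication from $\TS^m$ to $\FS^n$ was known for any $m$ and any $n\geq2$, with or without compactness. The closest results are due to Patey \cite{PateyRainbow} and involve the rainbow Ramsey theorem $\RRT^n_2$. He proved that $\TS^2$ implies $\RRT^2_2$, that $\RRT^{n+1}_2$ implies $\TS^n$, and that $\RRT^{2n+1}_2$ implies $\FS^n$.

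Here we prove the converse over $\WKL$, for every $n$ and with no increase in the exponent. We do not settle the question over $\RCA$. What remains of it is discussed at the end of Section \ref{secmain}.

The method resembles in part that of Kjos-Hanssen and Liu \cite{KL}, who build on Liu's tree forcing \cite{Liu2012,Liu2015}. Their argument turns on two devices. One confines an object, block by block, to a short c.e.\ list. The other crosses finitely many partitions to obtain a nonempty $\Pi^0_1$ class of partitions. In \cite{KL} a short list is an outcome to be refuted, since it would compress a random set or give a bounded enumeration of a tree. In our proof short lists play the opposite role. A thin set supplies short lists of partitions, crossing them gives a nonempty $\Pi^0_1$ class, and a member of that class leads to a free set. Our lists have computably bounded length rather than constant length.

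The main new step is the way in which a thin set supplies the lists (Claim \ref{claimlist}). It uses the classical device of coloring two words by the place of their first difference. We also sort tuples by the position of the value of the function, as is done in \cite{CGHJ,Wang}.

We now state the principles and the results.

\begin{definition}
Let $f:[\N]^n\to\N$. A set $H$ is \emph{thin} for $f$ if $f([H]^n)\neq\N$. It is \emph{free} for $f$ if for all $\bar x\in[H]^n$, $f(\bar x)\in H$ implies $f(\bar x)\in\bar x$. The principle $\TS^n$ (resp.\ $\FS^n$) says that every such $f$ has an infinite thin (resp.\ free) set. The principle $\RRT^n_2$ says that if $f$ takes each value at most twice, then $f$ is injective on $[H]^n$ for some infinite $H$.
\end{definition}

\begin{theorem}\label{thmain}
For every $n\geq1$, $\WKL$ proves that $\TS^n$ and $\FS^n$ are equivalent.
\end{theorem}

The first corollary lowers Patey's exponent $2n+1$ to $n+1$ and extends his implication from $\TS^2$ to $\RRT^2_2$ to all dimensions, in both cases over $\WKL$.

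\begin{corollary}\label{corchain}
For every $n\geq1$, $\WKL$ proves
\[
\RRT^{n+1}_2\ \rightarrow\ \FS^n\ \leftrightarrow\ \TS^n\ \rightarrow\ \RRT^n_2.
\]
\end{corollary}
\begin{proof}
By Theorem \ref{thmain} it suffices to know that $\RRT^{n+1}_2$ implies $\TS^n$ \cite{PateyRainbow} and that $\FS^n$ implies $\RRT^n_2$ \cite{Wang}. We recall the proofs.

Given $f:[\N]^n\to\N$ and $x<\min\bar y$, let $c(x,\bar y)=\langle a,\bar y\rangle$ if $f(\bar y)=\langle a,x\rangle$ for some $a<x$. Let $c(x,\bar y)=\langle x,\bar y\rangle$ otherwise. Then $c$ takes each value at most twice. If $c$ is injective on $[H]^{n+1}$ and $a<b$ are the first two elements of $H$, then $f$ omits $\langle a,b\rangle$ on $H\setminus\{a,b\}$.

Given $c:[\N]^n\to\N$ taking each value at most twice, let $f(\bar x)=\min(\bar y\setminus\bar x)$ if some $\bar y$ with a smaller code has $c(\bar y)=c(\bar x)$. Let $f(\bar x)=\min\bar x$ otherwise. If $H$ is free for $f$, then $c$ is injective on $[H]^n$.
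\end{proof}

Let $\mathcal C$ be a class of sets closed downward under Turing reducibility. A principle \emph{preserves} $\mathcal C$ if for every $Z\in\mathcal C$, every $Z$-computable instance has a solution $Y$ with $Y\oplus Z\in\mathcal C$. The next corollary accounts for many of the matching results on the two principles.

\begin{corollary}\label{corpres}
If weak K\"onig's lemma and $\TS^n$ both preserve $\mathcal C$, then so does $\FS^n$.
\end{corollary}
\begin{proof}
Given $Z\in\mathcal C$, add solutions one at a time to obtain a Turing ideal $\mathcal I\subseteq\mathcal C$ that contains $Z$ and satisfies $\WKL+\TS^n$. By Theorem \ref{thmain}, $\mathcal I$ satisfies $\FS^n$.
\end{proof}

Our proof passes through a form of the grouping principle, which Patey and Yokoyama introduced in their analysis of Ramsey's theorem for pairs.

\begin{definition}[Patey and Yokoyama \cite{PY}]
A \emph{largeness notion} is a set $\LL$ of finite sets, closed under finite supersets, such that every infinite set has a subset in $\LL$. The principle $\GP^n$ says that for every largeness notion $\LL$, every $k$ and every $c:[\N]^n\to k$, there are $F_0<F_1<\cdots$ in $\LL$ such that $c$ is constant on $F_{m_1}\times\cdots\times F_{m_n}$ whenever $m_1<\cdots<m_n$.
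\end{definition}

\begin{theorem}\label{thgroup}
For every $n\geq1$, $\WKL+\BS+\TS^n$ proves $\GP^n$.
\end{theorem}

\begin{corollary}
There is an $\omega$-model of $\WKL$ in which every $\GP^n$ holds and $\ACA$ fails.
\end{corollary}
\begin{proof}
Let $\mathcal C$ be the class of sets that do not compute $\emptyset'$. Weak K\"onig's lemma preserves $\mathcal C$ \cite{JS}, and so does every $\TS^n$ \cite{Wang}. Hence some Turing ideal inside $\mathcal C$ satisfies $\WKL$ and every $\TS^n$. Apply Theorem \ref{thgroup}.
\end{proof}

Section \ref{secblocks} sets up the combinatorial objects. Section \ref{secframe} reduces both theorems to Lemma \ref{lemmain}, which is proved in Section \ref{secmain}.

\subsection{Notation}
We identify $k$ with $\{0,\dots,k-1\}$, and a finite set $\bar x$ with its increasing enumeration. We write $A<B$ if every element of $A$ is less than every element of $B$. The $j$th element of a set is counted from $j=0$.

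The numbers $n$, $d$ and $t$ are standard, and inductions on them take place in the metatheory. All other recursions are available in $\RCA$. For $1\leq d\leq n$, the principle $\TS^n$ implies $\TS^d$: color an $n$-tuple by the color of its first $d$ elements. We use the fact that $\WKL$ gives a path through every infinite tree whose branching is bounded by a function \cite[Lemma IV.1.4]{Simpson}.

\section{Block sequences}\label{secblocks}

Fix a set $\LL$ of nonempty finite sets that is closed under finite supersets. For Theorem \ref{thmain} we only need
\[
\LL_2=\{F: F\text{ is finite and }|F|\geq2\}.
\]

\begin{definition}[Largeness]
Let $B$ be finite and $k\geq1$. A \emph{$k$-partition} of $B$ is a function $p:B\to k$. Its \emph{parts} are the sets $p^{-1}(i)$, which may be empty. A partition $q$ \emph{refines} $p$ if $q(x)=q(y)$ implies $p(x)=p(y)$. The set $B$ is \emph{$k$-large} if every $k$-partition of $B$ has a part in $\LL$.
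\end{definition}

Being $k$-large is decidable from $\LL$. For $\LL_2$ it means having more than $k$ elements.

\begin{lemma}\label{lemlarge}
\begin{enumerate}
\item If $B$ is $k$-large and $1\leq k'\leq k$, then $B$ is $k'$-large. In particular $B\in\LL$.
\item If $B$ is $ab$-large, then every $a$-partition of $B$ has a $b$-large part.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), a $k'$-partition is a $k$-partition with some empty parts, and $\emptyset\notin\LL$. For (2), if no part is $b$-large, then we can split each part into $b$ sets outside $\LL$. The result is an $ab$-partition of $B$ with no part in $\LL$.
\end{proof}

\begin{definition}[Block sequence]
A \emph{block sequence} is a sequence $\BB=(B_m)_{m\in\N}$ of finite sets such that $B_0<B_1<\cdots$ and each $B_m$ is $(m+1)$-large. A block sequence $\CC$ is a \emph{refinement} of $\BB$ \emph{via} $g$ if $g$ is strictly increasing and $C_m\subseteq B_{g(m)}$ for all $m$. A \emph{transversal} of $\BB$ is a subset of $\bigcup_mB_m$ with at most one element in each block.
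\end{definition}

Every subsequence of a block sequence is a block sequence, and hence a refinement of it.

\begin{definition}[Indifference]
Let $c:[\N]^{n+1}\to k$ and $t\leq n$. The block sequence $\BB$ is \emph{indifferent at $t$} for $c$ if
\[
c(x_0,\dots,x_n)=c(y_0,\dots,y_n)
\]
whenever $\bar x$ and $\bar y$ are transversals, $x_i=y_i$ for all $i\neq t$, and $x_t,y_t$ lie in the same block.
\end{definition}

Indifference at $t$ passes to refinements. To obtain it, we must deal with the partitions that later blocks induce on a given block. The following definition describes these.

\begin{definition}[Family]\label{deffamily}
Let $d\geq0$. A \emph{$d$-family} on $\BB$ consists of numbers $k_m\geq2$ and a function $P$ such that
\begin{itemize}
\item $B_m$ is $k_m^{\,m+1}$-large for all $m$;
\item $P(m,h_1,\dots,h_d)$ is a $k_m$-partition of $B_m$ for all $m<h_1<\cdots<h_d$.
\end{itemize}
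A refinement $\CC$ of $\BB$ via $g$ \emph{respects} $P$ if for all $m<h_1<\cdots<h_d$, the set $C_m$ lies within one part of $P(g(m),g(h_1),\dots,g(h_d))$.
\end{definition}

\section{Frame of the proof}\label{secframe}

For $f:[\N]^n\to\N$, define a coloring $c_f$ of $[\N]^{n+1}$ with $2^{n+1}$ colors by
\[
c_f(x_0,\dots,x_n)=\{t\leq n: f(\bar x\setminus\{x_t\})=x_t\}.
\]
A set $G$ is free for $f$ exactly when $c_f(\bar x)=\emptyset$ for all $\bar x\in[G]^{n+1}$. We obtain free sets from the following lemma.

\begin{lemma}[$\RCA+\TS^n$]\label{lemfree}
Let $f:[\N]^n\to\N$. Suppose that some block sequence $\CC$ for $\LL_2$ is indifferent at $1,\dots,n$ for $c_f$. Then $f$ has an infinite free set.
\end{lemma}
\begin{proof}
Note that $|C_m|\geq m+2$. Let $\bar x$ be a transversal of size $n+1$, and suppose that $t\in c_f(\bar x)$ for some $t\geq1$. Replace $x_t$ by another element $y$ of its block. By indifference at $t$, the value $f(\bar x\setminus\{x_t\})$ equals $y$ as well as $x_t$, which is impossible. So $c_f(\bar x)\subseteq\{0\}$ for every transversal $\bar x$ of size $n+1$.

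Define $\chi:[\N]^n\to\N$ as follows. If $f(\min C_{m_1},\dots,\min C_{m_n})$ is the $j$th element of $C_m$ for some $m<m_1$, let $\chi(m_1,\dots,m_n)=j$. Otherwise let $\chi(m_1,\dots,m_n)=0$. By $\TS^n$, there are an infinite set $H$ and a number $j\notin\chi([H]^n)$. Let $G$ consist of the $j$th elements of the blocks $C_m$ with $m\in H$ and $m\geq j$. Then $G$ is an infinite transversal.

Suppose that $G$ is not free. Then some $\bar x\in[G]^{n+1}$ has $c_f(\bar x)=\{0\}$. Say $x_i\in C_{m_i}$. Applying indifference at $1,\dots,n$ in turn gives
\[
f(\min C_{m_1},\dots,\min C_{m_n})=x_0.
\]
Since $x_0$ is the $j$th element of $C_{m_0}$ and $m_0<m_1$, we get $\chi(m_1,\dots,m_n)=j$. This contradicts the choice of $H$ and $j$.
\end{proof}

So we need to produce indifferent block sequences.

\begin{lemma}[$\WKL+\TS^n$]\label{lemindiff}
For every $\LL$, every block sequence $\BB$ and every $c:[\N]^{n+1}\to k$, some refinement of $\BB$ is indifferent at $1,\dots,n$ for $c$.
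\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmain} from Lemma \ref{lemindiff}]
Assume $\TS^n$ and let $f:[\N]^n\to\N$. Consecutive intervals of lengths $2,3,4,\dots$ form a block sequence for $\LL_2$. Apply Lemma \ref{lemindiff} to $c_f$, and then Lemma \ref{lemfree}.

Conversely, as observed in \cite{CGHJ}, if $H$ is free for $f$ then $f$ omits the value $\min H$ on $H\setminus\{\min H\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thgroup} from Lemma \ref{lemindiff}]
Let $\LL$ be a largeness notion. We may remove $\emptyset$ from it. For all $a$ and all $l\geq1$, some interval $[a,s)$ is $l$-large. Otherwise weak K\"onig's lemma gives a partition of $[a,\infty)$ into $l$ sets, none of which has a subset in $\LL$. By $\BS$ one of these sets is infinite, a contradiction. Hence a block sequence can be found by search.

Given $c:[\N]^n\to k$, apply Lemma \ref{lemindiff} to $c'(x_0,\dots,x_n)=c(x_1,\dots,x_n)$, and let $\CC$ be the result. Every transversal of the blocks $C_1,C_2,\dots$ can be extended by $x_0=\min C_0$. Changing one coordinate at a time, we see that the sets $F_m=C_{m+1}$ are as required.
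\end{proof}

We make a sequence indifferent at one position after another, from right to left. Each step is an instance of the next lemma.

\begin{lemma}[$\WKL+\TS^n$]\label{lemrespect}
Let $0\leq d\leq n-1$. Every $d$-family on a block sequence is respected by some refinement.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemindiff} from Lemma \ref{lemrespect}]
We may assume $k\geq2$. Let $1\leq t\leq n$, and suppose that $\BB$ is indifferent at all positions greater than $t$. It suffices to find a refinement that is indifferent at $t$, since we can then treat $t=n,n-1,\dots,1$ in turn. Let $d=n-t$, so that $d\leq n-1$.

Choose $e(0)<e(1)<\cdots$ recursively so that $e(m)\geq k_m^{\,m+1}$, where
\[
N_m=\sum_{i<m}|B_{e(i)}|\qquad\text{and}\qquad k_m=k^{2^{N_m}}.
\]
Replace $\BB$ by the subsequence $(B_{e(m)})_m$. Now $B_m$ is $k_m^{\,m+1}$-large, and $B_0\cup\dots\cup B_{m-1}$ has $N_m$ elements. For $m<h_1<\cdots<h_d$ and $x\in B_m$, let $P(m,h_1,\dots,h_d)(x)$ be a code below $k_m$ for the function
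\[
\bar u\mapsto c(\bar u,x,\min B_{h_1},\dots,\min B_{h_d}),\qquad \bar u\in[B_0\cup\dots\cup B_{m-1}]^t.
\]
This defines a $d$-family. Let $\CC$ be a refinement via $g$ that respects it.

Let $(\bar u,x,\bar y)$ and $(\bar u,x',\bar y)$ be transversals of $\CC$, where $\bar u$ has $t$ elements, $x,x'\in C_m$, and $y_i\in C_{h_i}$ for $1\leq i\leq d$. Put $z_i=\min B_{g(h_i)}$. Then
\[
c(\bar u,x,\bar y)=c(\bar u,x,\bar z)=c(\bar u,x',\bar z)=c(\bar u,x',\bar y).
\]
The outer equalities hold because $\BB$ is indifferent at the positions greater than $t$. The middle one holds because $\CC$ respects $P$. So $\CC$ is indifferent at $t$.
\end{proof}

Lemma \ref{lemrespect} is proved by removing the indices $h_1,\dots,h_d$ one at a time.

\begin{lemma}[$\WKL+\TS^{d+1}$]\label{lemmain}
Let $d\geq1$ and let $P$ be a $d$-family on $\BB$. Then there are a strictly increasing function $g$ and a $(d-1)$-family $P'$ on $(B_{g(m)})_m$ such that for all $m<h_1<\cdots<h_d$,
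\[
P'(m,h_2,\dots,h_d)\quad\text{refines}\quad P(g(m),g(h_1),\dots,g(h_d)).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemrespect} from Lemma \ref{lemmain}]
We use induction on $d$. If $d=0$, then by Lemma \ref{lemlarge} the partition $P(m)$ has a $k_m^{\,m}$-large part. Let $C_m$ be the first such part. Since $k_m^{\,m}\geq2^m\geq m+1$, the sets $C_m$ form a block sequence, and it respects $P$.

If $1\leq d\leq n-1$, then $\TS^{d+1}$ holds, so Lemma \ref{lemmain} gives $g$ and $P'$. By the induction hypothesis, some refinement $\CC$ of $(B_{g(m)})_m$ via a function $g'$ respects $P'$. Then $\CC$ is a refinement of $\BB$ via $g\circ g'$. For $m<h_1<\cdots<h_d$, the set $C_m$ lies within one part of $P'(g'(m),g'(h_2),\dots,g'(h_d))$. It therefore lies within one part of $P(gg'(m),gg'(h_1),\dots,gg'(h_d))$.
\end{proof}

Only Lemma \ref{lemmain} is left to prove.

\section{Proof of Lemma \ref{lemmain}}\label{secmain}

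Fix the $d$-family $P$ on $\BB$, with its numbers $k_m$. We write $\bar h$ for a tuple $h_2<\cdots<h_d$, which is empty when $d=1$.

We do not know in advance which color a thin set will omit, so we reserve a separate subsequence of $\BB$ for each color. We interleave these subsequences. When color $j$ is omitted, a partition of a block reserved for $j$ will be determined by partitions of earlier blocks, and there are few possibilities for those.

First we space the blocks out. Define $a_0<a_1<\cdots$ and $b_0,b_1,\dots$ recursively by
\begin{equation}\label{eqab}
b_\ell=\prod_{i<\ell}k_{a_i}^{\,|B_{a_i}|},\qquad a_\ell\geq(\ell+1)\,b_\ell,
\end{equation}
taking $a_\ell$ as small as possible. Here $b_0=1$. Thus $b_\ell$ is the number of sequences $(p_i)_{i<\ell}$ in which each $p_i$ is a $k_{a_i}$-partition of $B_{a_i}$. It is fixed before $a_\ell$ is chosen.

Next we arrange the indices $\ell$ in a triangle. For $j\leq r$, let
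\[
\ell(r,j)=\frac{r(r+1)}2+j\qquad\text{and}\qquad a(r,j)=a_{\ell(r,j)}.
\]
Every number is $\ell(r,j)$ for exactly one pair $j\leq r$, and $\ell(r,j)<\ell(r',j')$ whenever $r<r'$. We call $r$ the \emph{row} and $j$ the \emph{column} of $\ell(r,j)$. Column $j$ is reserved for color $j$.

\begin{definition}\label{defword}
For $h<h_2<\cdots<h_d$, the \emph{word} $w_{h,\bar h}$ is the sequence of length $\ell(h,0)$ given by
\[
w_{h,\bar h}\big(\ell(r,j)\big)=P\big(a(r,j),\,a(h,j),\,a(h_2,j),\dots,a(h_d,j)\big)\qquad(j\leq r<h).
\]
\end{definition}

The arguments of $P$ here are defined and increasing, since $j\leq r<h<h_2<\cdots<h_d$. The letter at place $\ell$ is a $k_{a_\ell}$-partition of $B_{a_\ell}$. So the words have at most $b_\ell$ different initial segments of length $\ell$.

Define $\chi:[\N]^{d+1}\to\N$ as follows. Given $h<h'<h_2<\cdots<h_d$, compare $w_{h,\bar h}$ and $w_{h',\bar h}$ at the places below $\ell(h,0)$. If they differ, let $\chi(h,h',\bar h)$ be the column of the first place where they do. Otherwise let $\chi(h,h',\bar h)=0$.

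By $\TS^{d+1}$, there are an infinite set $H=\{r_0<r_1<\cdots\}$ and a number $j\notin\chi([H]^{d+1})$. We may assume $r_0\geq j$. Put
\[
\ell_m=\ell(r_m,j),\qquad g(m)=a_{\ell_m},\qquad k'_m=k_{g(m)}^{\,b_{\ell_m}}.
\]
The sequence $(\ell_m)$ is strictly increasing. Hence so is $g$, and $\ell_m\geq m$.

For $m<s$, and for $\bar h$ with all entries at least $s$, define the list
\[
V(m,s,\bar h)=\big\{P(g(m),g(h),g(h_2),\dots,g(h_d)): m<h<s\big\}.
\]
It is a finite set of $k_{g(m)}$-partitions of $B_{g(m)}$. The point of the construction is that its size has a bound that does not depend on $s$ or $\bar h$.

\begin{claim}\label{claimlist}
$|V(m,s,\bar h)|\leq b_{\ell_m}$.
\end{claim}
\begin{proof}
For $m<h<s$, write $v_h$ for the word $w_{r_h,\,r_{h_2},\dots,r_{h_d}}$. Since $j\leq r_m<r_h$, this word has a letter at place $\ell_m$. By Definition \ref{defword},
\[
v_h(\ell_m)=P(g(m),g(h),g(h_2),\dots,g(h_d)).
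\]
Suppose that $m<h<h'<s$ and that $v_h$ and $v_{h'}$ agree below $\ell_m$. If they differed at $\ell_m$, then this would be their first difference. Its column is $j$, so we would have
\[
\chi(r_h,r_{h'},r_{h_2},\dots,r_{h_d})=j,
\]
contrary to the choice of $H$. Hence $v_h(\ell_m)$ is determined by the initial segment of $v_h$ of length $\ell_m$. There are at most $b_{\ell_m}$ such initial segments.
\end{proof}

We now cross the partitions in each list. The operation we need is a simple form of the one in \cite{Liu2015,KL}: we take all intersections of parts.

\begin{definition}[Cross]
Let $V$ be a set of $k$-partitions of a finite set $B$, and let $p_0,\dots,p_{N-1}$ be its elements in the order of their codes. Define
\[
\Cross(V)(x)=\sum_{i<N}p_i(x)\,k^i\qquad(x\in B).
\]
This is a $k^N$-partition of $B$ that refines every member of $V$.
\end{definition}

By Claim \ref{claimlist}, $\Cross(V(m,s,\bar h))$ is a $k'_m$-partition of $B_{g(m)}$. The blocks are large enough to allow this many parts.

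\begin{claim}\label{claimsize}
$k'_m\geq2$, and $B_{g(m)}$ is $(k'_m)^{m+1}$-large.
\end{claim}
\begin{proof}
The first statement holds because $k_{g(m)}\geq2$ and $b_{\ell_m}\geq1$. By \eqref{eqab} and $\ell_m\geq m$, we have $g(m)\geq(m+1)\,b_{\ell_m}$. Therefore
\[
(k'_m)^{m+1}=k_{g(m)}^{\,(m+1)b_{\ell_m}}\leq k_{g(m)}^{\,g(m)+1}.
\]
By Definition \ref{deffamily}, $B_{g(m)}$ is $k_{g(m)}^{\,g(m)+1}$-large. Now apply Lemma \ref{lemlarge}(1).
\end{proof}

So any assignment of $k'_m$-partitions to the blocks $B_{g(m)}$ satisfies the largeness requirement of Definition \ref{deffamily}. To define $P'$, we distinguish two cases.

\medskip\noindent
\emph{Case 1: $d\geq2$.} The index $h_1$ ranges over the finite interval between $m$ and $h_2$. For $m<h_2<\cdots<h_d$, let
\[
P'(m,\bar h)=\Cross\big(V(m,h_2,\bar h)\big).
\]
By Claims \ref{claimlist} and \ref{claimsize}, this is a $(d-1)$-family on $(B_{g(m)})_m$. If $m<h_1<h_2$, then $P(g(m),g(h_1),\dots,g(h_d))$ belongs to $V(m,h_2,\bar h)$. So $P'(m,\bar h)$ refines it.

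\medskip\noindent
\emph{Case 2: $d=1$.} Now $h_1$ is unbounded, and the list $\bigcup_sV(m,s)$ is only c.e.\ in the parameters. We use the $\Pi^0_1$ class of all sequences of partitions that refine every entry of these lists.

Let $T$ be the set of finite sequences $(Q_0,\dots,Q_{s-1})$ such that for each $m<s$, $Q_m$ is a $k'_m$-partition of $B_{g(m)}$ that refines every member of $V(m,s)$. The set $T$ exists by $\Delta^0_1$ comprehension. It is a tree, because $V(m,s)$ increases with $s$. Its branching is bounded by a function, because $B_{g(m)}$ has exactly $(k'_m)^{|B_{g(m)}|}$ many $k'_m$-partitions. It is infinite, because by Claim \ref{claimlist} it contains
\[
\big(\Cross(V(m,s))\big)_{m<s}
\]
for every $s$.

By weak K\"onig's lemma, $T$ has a path $(Q_m)_{m\in\N}$. Let $P'(m)=Q_m$. By Claim \ref{claimsize}, this is a $0$-family on $(B_{g(m)})_m$. If $m<h_1$, then $P(g(m),g(h_1))$ belongs to $V(m,h_1+1)$. So $P'(m)$ refines it.

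\medskip
This proves Lemma \ref{lemmain}, and with it Theorems \ref{thmain} and \ref{thgroup}. \qed

\medskip
The proof of Theorem \ref{thmain} uses compactness only in Case 2, where a block must be partitioned before its list is complete. By Corollary \ref{corpres}, a class preserved by $\TS^n$ and not by $\FS^n$ cannot be preserved by weak K\"onig's lemma. This rules out a separation by cone avoidance, and by the other preservation properties that compactness respects.

The number of times we apply $\TS^n$ grows with $n$. So for the statements $\forall n\,\TS^n$ and $\forall n\,\FS^n$, our argument gives equivalence in every $\omega$-model of $\WKL$, but not a proof of equivalence in $\WKL$.

\begin{question}
Does $\TS^2$ imply $\FS^2$ over $\RCA$? Does $\forall n\,\TS^n$ imply $\forall n\,\FS^n$ over $\WKL$?
\end{question}

We expect the first answer to be negative.

\end{document}
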